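\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=32mm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{con}[thm]{Condition}
\newtheorem{Exa}[thm]{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\be}{\mathbf{e}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The Brownian bridge limit for Wigner eigenvectors]{A short proof of the Brownian bridge limit for the eigenvectors of Wigner matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60B20, 15B52, 60F17}
\keywords{Wigner matrices, eigenvectors, Haar distribution, Brownian bridge, resampling}

\begin{abstract}
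Let $M_n$ be a real ($\beta=1$) or complex ($\beta=2$) Wigner matrix, and let $y_1,\dots,y_n$ be the coordinates in its eigenbasis of a deterministic unit vector $\bx$ with $\|\bx\|_\infty\to0$. Bao, Pan and Zhou proved that $\sqrt{\beta n/2}\sum_{i\le nt}(|y_i|^2-\frac1n)$ converges weakly to the Brownian bridge if the entries have subexponential tails and four Gaussian moments. We give a short proof that quotes no local law, no rigidity estimate and no central limit theorem for spectral statistics. It needs only three Gaussian moments. Tightness comes from a non-optimal bound on the Green function, which we obtain by resampling one row of the matrix.
\end{abstract}

\maketitle

\section{Introduction}

We study the eigenvectors of the following random matrices.

\begin{defi}[Wigner matrix]
A Wigner matrix is a real symmetric ($\beta=1$) or complex Hermitian ($\beta=2$) matrix $M_n=n^{-1/2}(v_{ij})_{i,j=1}^n$ such that the $v_{ij}$, $i\le j$, are independent and centered, with $\E|v_{ij}|^2=1$ for $i<j$. Their laws may depend on $i$, $j$ and $n$.
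\end{defi}

\begin{Exa}[GOE and GUE]
In the Gaussian ensembles, $v_{ij}$ is a standard real (GOE) or standard complex (GUE) normal variable for $i<j$, and $v_{ii}$ has law $N(0,2/\beta)$.
\end{Exa}

Let $\lambda_1\le\dots\le\lambda_n$ be the eigenvalues of $M_n$ and let $\bu_1,\dots,\bu_n$ be corresponding orthonormal eigenvectors. The eigenvectors are not unique, and we allow any measurable choice. Given a deterministic unit vector $\bx=(x_1,\dots,x_n)^T$, real if $\beta=1$, put $y_i=\bu_i^*\bx$ and
\[
X_n(t)=\sqrt{\frac{\beta n}{2}}\sum_{i=1}^{\lfloor nt\rfloor}\Big(|y_i|^2-\frac1n\Big),\qquad t\in[0,1].
\]

For the Gaussian ensembles, orthogonal or unitary invariance shows that $(|y_i|^2)_i$ has the law of $(|g_i|^2/\sum_j|g_j|^2)_i$, where the $g_i$ are independent standard real or complex normal variables. Put $S_k=\sum_{i\le k}(|g_i|^2-1)$. Then $X_n$ has the law of the process
\[
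\frac{n}{n+S_n}\sqrt{\frac{\beta}{2n}}\Big(S_{\lfloor nt\rfloor}-\frac{\lfloor nt\rfloor}{n}S_n\Big).
\]
Since $|g_i|^2$ has variance $2/\beta$, Donsker's theorem gives
\begin{equation}\label{gauss}
X_n\Longrightarrow W^\circ\qquad\text{for GOE and GUE},
\end{equation}
where $W^\circ$ is the standard Brownian bridge.

Silverstein \cite{S} used this limit as a test of how close the eigenvector matrix is to Haar measure. He established it for sample covariance matrices with symmetrically distributed entries and $x_a=\pm n^{-1/2}$. For Wigner matrices, Bai and Pan \cite{BP} proved a central limit theorem for $\sum_i(|y_i|^2-\frac1n)f(\lambda_i)$ with $f$ analytic, and Benaych-Georges \cite{BG} studied a related two-parameter process. Bao, Pan and Zhou \cite{BPZ} then proved $X_n\Rightarrow W^\circ$ whenever $\|\bx\|_\infty\to0$, for entries with subexponential tails and four Gaussian moments. Later work treats $\tr f(M_n)A$ for regular test functions $f$ and general matrices $A$ \cite{CES}, and processes built from finitely many eigenvectors \cite{BR}. We are not aware of a second proof of the theorem of \cite{BPZ}.

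Our assumption on the entries is the following.

\begin{con}\label{con}
For all $i\le j$, the moments $\E(\Re v_{ij})^l(\Im v_{ij})^m$ with $l+m\le3$ equal those of GOE if $\beta=1$, and those of GUE if $\beta=2$. Moreover, there are constants $\mu_q$, independent of $i,j,n$, such that $\E|v_{ij}|^q\le\mu_q$ for every $q\ge1$.
\end{con}

\begin{thm}\label{main}
Suppose that $M_n$ satisfies Condition \ref{con} and that $\|\bx\|_\infty\to0$. Then $X_n\Longrightarrow W^\circ$ in $D[0,1]$.
\end{thm}

Uniformly subexponential tails imply the moment bounds in Condition \ref{con}. So Theorem \ref{main} contains the main theorem of \cite{BPZ}, and it shows that the fourth moments need not match.

The proof in \cite{BPZ} quotes the isotropic local semicircle law and isotropic delocalization \cite{KY}, the rigidity of eigenvalues \cite{EYY}, and the theorem of \cite{BP}. It then bounds the fourth moments of the increments of $X_n$ by two rounds of Green function comparison. We use none of these steps. Consider
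\[
N(z)=\sqrt{\frac{\beta n}{2}}\sum_{i=1}^n\frac{|y_i|^2-1/n}{\lambda_i-z},\qquad z=E+\ii\eta,\quad \eta>0.
\]
For Haar eigenvectors and $E$ in the bulk, $N(z)$ has size $\eta^{-1/2}$. Tightness needs much less: any exponent better than $-1$ will do, and only down to scales slightly below $n^{-1/2}$. We prove the bound $\eta^{-3/4}$ for $\eta\ge n^{-3/5}$. At this precision it is enough to resample one row of the matrix and take absolute values. To identify the limit we need only fixed $z$, where a Lindeberg replacement with crude bounds suffices.

The individual tools are not new. The division into tightness and uniqueness of a continuous accumulation point comes from \cite{S} and is also used in \cite{BG,BPZ}. Lindeberg's replacement was applied to resolvents by Chatterjee \cite{C06}. Our moment estimate is a Stein-type argument like those of Chatterjee \cite{C07} and, most closely, of G\"otze, Naumov and Tikhomirov \cite{GNT}, who treat the trace of the Green function. He, Knowles and Rosenthal \cite{HKR} obtain the optimal isotropic law from a finer, entrywise version of such an estimate. Knowles and Yin \cite{KY} had observed that vanishing third moments simplify isotropic bounds. The descent in $\eta$ by multiplicative steps is taken from \cite{CMS,BKY}. The passage from a gradient bound to H\"older continuity is the classical argument of Hardy and Littlewood \cite{HL}.

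Section 2 lists the textbook facts that we use. Section 3 splits the theorem into two lemmas and proves the first, which identifies the limit. Section 4 proves the second, on tightness.

We write $\|\cdot\|$, $\|\cdot\|_{op}$ and $\|\cdot\|_{HS}$ for the Euclidean, operator and Hilbert--Schmidt norms, and $w(f,\delta)=\sup_{|t-t'|\le\delta}|f(t)-f(t')|$. For a random variable $\xi$ and a deterministic $\phi>0$,
\[
\xi\lesssim\phi\qquad\text{means}\qquad\|\xi\|_{L^p}\le C_p\,\phi\quad\text{for every }p\ge1.
\]
The constants $C$ and $C_p$ depend only on the $\mu_q$ and on parameters declared fixed. In particular they are uniform in $n$, in the indices and in the unit vectors involved. By the inequalities of Minkowski, H\"older and Jensen, such bounds can be added, multiplied and passed through conditional expectations.

\section{Preliminaries}

Let $F_n(s)=\frac1n\#\{i:\lambda_i\le s\}$, and let $F_{sc}$ be the distribution function with density $\frac1{2\pi}\sqrt{(4-s^2)_+}$. Its inverse $F_{sc}^{-1}:[0,1]\to[-2,2]$ is continuous. We need the global semicircle law and the convergence of the norm. Both are classical and can be proved by the moment method; see \cite[Theorem 2.9 and Section 5.1]{BS}, and also \cite{BK}.

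\begin{lem}\label{global}
Under Condition \ref{con}, $\sup_s|F_n(s)-F_{sc}(s)|\to0$ and $\|M_n\|_{op}\to2$ in probability.
\end{lem}

Set $\lambda_0=\lambda_1$. Since $F_n(\lambda_k-)\le k/n\le F_n(\lambda_k)$, the lemma implies
\begin{equation}\label{quant}
\sup_{t\in[0,1]}|\lambda_{\lfloor nt\rfloor}-F_{sc}^{-1}(t)|\to0\qquad\text{in probability}.
\end{equation}

The Green function is $G=G(z)=(M_n-z)^{-1}$, and $\|G\|_{op}\le1/\eta$. We write $G_{\bu\bw}=\bu^*G\bw$, and an index $a$ stands for the basis vector $\be_a$. Put
\[
m_n=\frac1n\tr G,\qquad D=G_{\bx\bx}-m_n,\qquad\text{so that}\qquad N=\sqrt{\beta n/2}\;D.
\]
The spectral theorem gives
\begin{equation}\label{ward}
\|G\bu\|^2=\|G^*\bu\|^2=\Im G_{\bu\bu}/\eta .
\end{equation}
Hence $|\partial_\eta G_{\bu\bu}|=|\bu^*G^2\bu|\le|G_{\bu\bu}|/\eta$. Integrating this inequality yields
\begin{equation}\label{mono}
|G_{\bu\bu}(E+\ii\eta)|\le K\,|G_{\bu\bu}(E+\ii K\eta)|,\qquad K\ge1.
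\end{equation}
Both \eqref{ward} and \eqref{mono} hold for the Green function of any Hermitian matrix.

Next, fix an index $a$. Let $B$ be the Green function of the minor of $M_n$ without row and column $a$. Let $\bh$ and $\hat\bx$ be the vectors $M_n\be_a$ and $\bx$ with their $a$-th coordinates removed. Define
\[
Q_a=\bh^*B\bh-n^{-1/2}v_{aa},\qquad Z_a=\bh^*B\hat\bx,\qquad \check Z_a=\hat\bx^*B\bh .
\]
Inverting $M_n-z$ in block form gives
\begin{gather}
G_{aa}=-\frac1{z+Q_a},\qquad G_{a\bx}=G_{aa}(x_a-Z_a),\qquad G_{\bx a}=G_{aa}(\bar x_a-\check Z_a),\label{schur1}\\
G_{\bx\bx}=\hat\bx^*B\hat\bx+G_{aa}(\bar x_a-\check Z_a)(x_a-Z_a),\qquad |\tr G-\tr B|\le1/\eta.\label{schur2}
\end{gather}
The last bound holds because $\tr G-\tr B=G_{aa}(1+\bh^*B^2\bh)$ and $\Im(z+Q_a)=\eta(1+\|B\bh\|^2)$.

Finally, we recall the moment inequality for quadratic forms \cite[Lemma B.26]{BS}.

\begin{lem}\label{quad}
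Under Condition \ref{con}, for every deterministic matrix $A$ and vector $\bw$,
\[
\bh^*A\bh-n^{-1}\tr A\lesssim n^{-1}\|A\|_{HS},\qquad \bh^*\bw\lesssim n^{-1/2}\|\bw\|.
\]
\end{lem}

The second bound follows from the first with $A=\bw\bw^*$. Since $\bh$ is independent of $B$, we may apply the lemma conditionally on $B$.

\section{Uniqueness of the continuous accumulation point}

Theorem \ref{main} is an immediate consequence of the next two lemmas.

\begin{lem}\label{unique}
Under the assumptions of Theorem \ref{main}, if a subsequence of $(X_n)$ converges weakly to a process $X$ with continuous paths, then $X$ has the law of $W^\circ$.
\end{lem}

\begin{lem}\label{tight}
Under Condition \ref{con}, and for arbitrary unit vectors $\bx$, the sequence $(X_n)$ is tight in $D[0,1]$ and all its accumulation points have continuous paths.
\end{lem}

In this section we prove Lemma \ref{unique}, by comparing $M_n$ with an independent GOE or GUE matrix $\widetilde M_n=n^{-1/2}(\tilde v_{ij})$.

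\begin{lem}\label{compare}
Assume Condition \ref{con}. Fix $z_1,\dots,z_l$ in the upper half-plane and $c_1,\dots,c_l\in\mathbb C$, and regard $T=\Re\sum_jc_jN(z_j)$ as a function of the matrix. Then
\[
\big|\E e^{\ii T(M_n)}-\E e^{\ii T(\widetilde M_n)}\big|\le C\big(\|\bx\|_\infty+n^{-1/2}\big).
\]
\end{lem}

\begin{proof}
Put $\kappa_a=|x_a|+n^{-1/2}$ and $\kappa=\max_a\kappa_a$, so that $\sum_a\kappa_a^2\le4$. We replace the entries $v_{ab}$, $a\le b$, by $\tilde v_{ab}$ one at a time. Every intermediate matrix satisfies Condition \ref{con}. By \eqref{schur1}, Lemma \ref{quad} and the bounds $\|G\|_{op},\|B\|_{op}\le C$, its Green function at each $z_j$ satisfies
\begin{equation}\label{fixed}
G_{a\bx},\ G_{\bx a}\lesssim\kappa_a\qquad\text{for all }a.
\end{equation}

The two matrices at step $(a,b)$ have the form $M^0+n^{-1/2}V$. Here $V=v\be_a\be_b^*+\bar v\be_b\be_a^*$ (or $V=v\be_a\be_a^*$ if $a=b$), and $v$ is $v_{ab}$ or $\tilde v_{ab}$ and is independent of $M^0$. For $t\in[0,1]$ let $G$ now denote the Green function of $M^0+tn^{-1/2}V$, and let $\tau(t)=T(M^0+tn^{-1/2}V)$. As $t$ varies, $G$ moves by at most $C|v|n^{-1/2}$ in operator norm. So \eqref{fixed} holds uniformly in $t$.

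Write $\omega=\kappa_a\kappa_b$. We have $\partial_t^kG=(-1)^kk!\,n^{-k/2}(GV)^kG$. Since $V$ has rank at most two, $n^{-1}\tr(GV)^kG\lesssim n^{-1}\le\omega$. Moreover,
\[
|\bx^*GVG\bx|\le|v|\big(|G_{\bx a}G_{b\bx}|+|G_{\bx b}G_{a\bx}|\big)\lesssim\omega,
\]
and for $k=2,3,4$,
\[
|\bx^*(GV)^kG\bx|\le C|v|^{k-2}\,\|VG^*\bx\|\,\|VG\bx\|\lesssim(\kappa_a+\kappa_b)^2 .
\]
Thus $\tau'\lesssim\omega$, and $\tau^{(k)}\lesssim n^{(1-k)/2}(\kappa_a+\kappa_b)^2$ for $k=2,3,4$. Because $n^{-1/2}(\kappa_a+\kappa_b)\le2\omega$, this gives
\[
\tau''\lesssim\kappa\omega,\qquad\tau'''\lesssim\omega^2,\qquad\tau^{(4)}\lesssim\kappa\omega^2 .
\]
Since $\omega\le2\kappa\le4$, it follows that
\[
|(e^{\ii\tau})^{(4)}|\le C\big(|\tau^{(4)}|+|\tau'\tau'''|+|\tau''|^2+|\tau'|^2|\tau''|+|\tau'|^4\big)\lesssim\kappa\omega^2 .
\]

Expand $e^{\ii\tau(1)}$ to third order about $t=0$, with integral remainder. The Taylor polynomial has degree at most three in $\Re v$ and $\Im v$, with coefficients that depend only on $M^0$. Its expectation is therefore the same for both choices of $v$. So step $(a,b)$ changes $\E e^{\ii T}$ by at most $C\kappa\,\kappa_a^2\kappa_b^2$, and the sum over $a\le b$ is at most $16C\kappa$.
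\end{proof}

\begin{proof}[Proof of Lemma \ref{unique}]
Since $\int_\lambda^\infty(s-z)^{-2}\,ds=(\lambda-z)^{-1}$, we have
\[
N(z)=\int_{\mathbb R}\frac{X_n(F_n(s))}{(s-z)^2}\,ds.
\]
For $f\in D[0,1]$ define
\[
\mathcal T_zf=\int_{\mathbb R}\frac{f(F_{sc}(s))}{(s-z)^2}\,ds .
\]
Then $|N(z)-\mathcal T_zX_n|\le\pi\eta^{-1}w(X_n,\sup|F_n-F_{sc}|)$. Along the subsequence this tends to zero in probability, by Lemma \ref{global} and the continuity of $X$. Hence $(N(z_j))_{j\le l}\Rightarrow(\mathcal T_{z_j}X)_{j\le l}$. By \eqref{gauss}, the same argument applies to $\widetilde M_n$, with $W^\circ$ in place of $X$. Lemma \ref{compare} now shows that $(\mathcal T_zX)_z$ and $(\mathcal T_zW^\circ)_z$ have the same finite-dimensional distributions.

Both $X$ and $W^\circ$ are continuous and vanish at $0$ and $1$. For such a function $f$, $\mathcal T_zf$ is the $z$-derivative of the Stieltjes transform of $f\circ F_{sc}$, which is continuous and supported in $[-2,2]$. Stieltjes inversion gives
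\[
f(F_{sc}(s))=\lim_{\eta\downarrow0}\frac1\pi\int_{-3}^s\Im\,\mathcal T_{E+\ii\eta}f\,dE,\qquad s\in[-2,2].
\]
Approximating the integral by Riemann sums, we conclude that $X$ and $W^\circ$ have the same finite-dimensional distributions.
\end{proof}

\section{Tightness of $(X_n)$}

We now prove Lemma \ref{tight}. Since $X_n(0)=0$, by \cite[Theorem 15.5]{B} it is enough to show that for every $\gamma>0$,
\begin{equation}\label{crit}
\lim_{\delta\downarrow0}\limsup_{n\to\infty}\mathbb P\big(w(X_n,\delta)\ge\gamma\big)=0.
\end{equation}
We first deduce this from the following estimate, and then prove the estimate.

\begin{lem}\label{green}
Under Condition \ref{con}, uniformly on $\mathbf S=\{E+\ii\eta:|E|\le4,\ n^{-3/5}\le\eta\le1\}$,
\[
G_{\bx\bx}\lesssim1,\qquad m_n\lesssim1,\qquad N\lesssim\eta^{-3/4}.
\]
\end{lem}

\begin{proof}[Proof of Lemma \ref{tight}]
Define a random variable $R\ge1$ by
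\[
R^{40}=1+\iint_{\mathbf S}\big(\eta^{30}|N|^{40}+|G_{\bx\bx}|^{40}+|m_n|^{40}\big)\,dE\,d\eta .
\]
Lemma \ref{green} gives $\E R^{40}\le C$. Let $\eta_0=2n^{-3/5}$, and take $n$ so large that $\eta_0\le1/4$. If $|E|\le3$ and $\eta_0\le\eta\le1/2$, the disc of radius $\eta/2$ about $z$ lies in $\mathbf S$. For analytic $f$, the value $|f(z)|^{40}$ is at most the average of $|f|^{40}$ over this disc. Therefore, for all such $z$,
\begin{equation}\label{point}
|N(z)|\le CR\,\eta^{-4/5},\qquad|G_{\bx\bx}(z)|+|m_n(z)|\le CR\,\eta^{-1/20}.
\end{equation}

We use \eqref{point} to control the process $Y(s)=X_n(F_n(s))$ through its smoothed version
\[
Y(s,\eta)=\sqrt{\frac{\beta n}2}\sum_{i=1}^n\Big(|y_i|^2-\frac1n\Big)\Big(\frac12+\frac1\pi\arctan\frac{s-\lambda_i}{\eta}\Big).
\]
The partial derivatives of $Y(s,\eta)$ in $s$ and $\eta$ are the imaginary and real parts of $N(s+\ii\eta)/\pi$. Let $s,s'\in[-3,3]$ with $d=|s-s'|\le1/4$. Go from $(s,\eta_0)$ up to height $\eta_0+d$, then across, then down to $(s',\eta_0)$. Integrating the first bound in \eqref{point} along this path gives
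\begin{equation}\label{holder}
|Y(s,\eta_0)-Y(s',\eta_0)|\le CR\,|s-s'|^{1/5}.
\end{equation}

To remove the smoothing, let $\rho=\sum_i(|y_i|^2+\frac1n)\delta_{\lambda_i}$. For $|s|\le3$ and $\eta_0\le r\le1/2$, the second bound in \eqref{point} gives
\begin{equation}\label{mass}
\rho([s-r,s+r])\le2r\,\Im(G_{\bx\bx}+m_n)(s+\ii r)\le CR\,r^{19/20}.
\end{equation}
The resulting bound also holds for $r>1/2$, since $\rho$ has total mass $2$. Now
\[
\Big|\mathbf 1_{\{\lambda\le s\}}-\frac12-\frac1\pi\arctan\frac{s-\lambda}{\eta_0}\Big|\le\min\Big(1,\frac{\eta_0}{|s-\lambda|}\Big)=\eta_0\int_{\eta_0}^\infty\mathbf 1_{\{|s-\lambda|\le r\}}\frac{dr}{r^2}.
\]
Integrating against $\rho$, we obtain for $|s|\le3$
\begin{equation}\label{unsmooth}
|Y(s)-Y(s,\eta_0)|\le CR\sqrt n\,\eta_0^{19/20}\le CR\,n^{-7/100}.
\end{equation}

Suppose that $\|M_n\|_{op}\le3$, and let $k=\lfloor nt\rfloor$. The sums defining $X_n(t)$ and $Y(\lambda_k)$ differ only by terms with $\lambda_i=\lambda_k$. So, whatever eigenvectors were chosen, \eqref{mass} with $r=\eta_0$ gives
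\[
|X_n(t)-Y(\lambda_k)|\le\sqrt n\,\rho(\{\lambda_k\})\le CR\,n^{-7/100}.
\]
Let $d_n(\delta)=\sup_{|t-t'|\le\delta}|\lambda_{\lfloor nt\rfloor}-\lambda_{\lfloor nt'\rfloor}|$. Combining the last bound with \eqref{holder} and \eqref{unsmooth}, we find that
\[
w(X_n,\delta)\le CR\,\big(d_n(\delta)^{1/5}+n^{-7/100}\big)\qquad\text{if }\|M_n\|_{op}\le3\text{ and }d_n(\delta)\le1/4 .
\]
By \eqref{quant}, $d_n(\delta)$ converges in probability to $w(F_{sc}^{-1},\delta)$, which tends to zero with $\delta$. Since $R$ is bounded in probability and $\mathbb P(\|M_n\|_{op}\le3)\to1$, this proves \eqref{crit}.
\end{proof}

It remains to prove Lemma \ref{green}. The key step shows that a rough bound on the Green function improves itself. Put $\varepsilon=n^{-1/2}\eta^{-3/4}$.

\begin{lem}\label{step}
Assume Condition \ref{con} and fix $L>0$. Let $n\ge2$, $|E|\le L$ and $0<\eta\le1$, and let $K\ge1$ be a number with $\theta:=K^3\varepsilon\le1$. Suppose that
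\begin{equation}\label{apriori}
\bu^*G\bu\lesssim K,\qquad\bw^*B\bw\lesssim K,
\end{equation}
uniformly in the deterministic unit vectors $\bu,\bw$ and in the removed index $a$. Then $m_n\lesssim1$ and $D\lesssim\theta$, uniformly in the unit vector $\bx$. The constants depend only on $L$, the $\mu_q$ and the constants in \eqref{apriori}.
\end{lem}

\begin{proof}
Let $\psi=\sqrt{K/(n\eta)}$. The assumptions imply
\begin{equation}\label{param}
n^{-1/2}\le\psi,\qquad (n\eta)^{-1}\le\psi^2,\qquad K^2\psi\le\theta\le1,\qquad K^3\sqrt n\,\psi^3\le\theta^2 .
\end{equation}

\emph{Step 1: the diagonal entries.} By \eqref{ward} and \eqref{apriori}, $\|B\hat\bx\|^2=\|B^*\hat\bx\|^2\lesssim K/\eta$ and $\|B\|_{HS}^2\lesssim nK/\eta$. Lemma \ref{quad} and \eqref{schur2} then give
\begin{equation}\label{small}
Z_a,\ \check Z_a\lesssim\psi,\qquad Q_a-n^{-1}\tr B\lesssim\psi,\qquad Q_a-m_n\lesssim\psi .
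\end{equation}
From $G_{aa}=-1/(z+Q_a)$ we obtain
\[
1+(z+m_n)m_n=\frac1n\sum_aG_{aa}(m_n-Q_a)\lesssim K\psi\le1.
\]
Either $|m_n|\le|z|+1$, or $|z+m_n|\ge1$ and so $|m_n|\le|(z+m_n)m_n|$. Hence $m_n\lesssim1$.

Similarly, $G_{aa}-G_{bb}=G_{aa}G_{bb}(Q_a-Q_b)\lesssim K^2\psi$. Averaging over $b$ gives $G_{aa}-m_n\lesssim\theta$. Now apply \eqref{schur1} to $G_{\bx\bx}=\sum_a\bar x_aG_{a\bx}$. This yields
\begin{equation}\label{decomp}
D=D_0-\sum_a\bar x_a\xi_a,
\end{equation}
where
\[
D_0=\sum_a|x_a|^2(G_{aa}-m_n)\lesssim\theta,\qquad\xi_a=G_{aa}Z_a\lesssim K\psi .
\]

\emph{Step 2: resampling one row.} Fix $a$. Let $M'$ be obtained from $M_n$ by replacing $(\bh,v_{aa})$ with an independent copy, and mark the quantities belonging to $M'$ with a prime. The matrix $M'$ has the same law and the same minor as $M_n$. By \eqref{small} and \eqref{schur1},
\begin{equation}\label{diff}
\Delta:=Q_a-Q_a'\lesssim\psi,\qquad G_{aa}-G_{aa}'=G_{aa}G_{aa}'\Delta\lesssim K^2\psi .
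\end{equation}
Subtract the two versions of \eqref{schur2}. The terms $\hat\bx^*B\hat\bx$ and $\tr B$ cancel, and we are left with
\begin{equation}\label{infl}
D-D'\lesssim|x_a|^2K^2\psi+K\psi(|x_a|+\psi)+(n\eta)^{-1}\lesssim K^2\psi\,(|x_a|+\psi).
\end{equation}

Next, we show that $\xi_a$ is nearly centered given $M'$. Using the identity in \eqref{diff} twice,
\[
\xi_a=G_{aa}'Z_a+(G_{aa}')^2\Delta Z_a+G_{aa}(G_{aa}')^2\Delta^2Z_a .
\]
Conditionally on $M'$, the quantities $B$, $G_{aa}'$ and $Q_a'$ are constant. The first two terms are then linear combinations of the variables $\bar h_i$, $\bar h_iv_{aa}$ and $\bar h_i\bar h_jh_k$. All of these have mean zero, because the entries are independent and centered and their third moments vanish. Only the last term survives, so
\begin{equation}\label{bias}
\E(\xi_a\mid M')\lesssim K^3\psi^3 .
\end{equation}

\emph{Step 3: the moments of $D$.} Let $p\ge2$ be even and put $\varphi(\zeta)=|\zeta|^{p-2}\bar\zeta$. Then
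\[
|\varphi(\zeta)-\varphi(\zeta')|\le p\,|\zeta-\zeta'|\,(|\zeta|+|\zeta'|)^{p-2}.
\]
Let $\sigma=\|D\|_{L^p}=\|D'\|_{L^p}$, which is finite because $|D|\le2/\eta$. Since $D'$ is a function of $M'$,
\[
\E\,\xi_a\varphi(D)=\E\big[\E(\xi_a\mid M')\,\varphi(D')\big]+\E\big[\xi_a\,(\varphi(D)-\varphi(D'))\big].
\]
By \eqref{bias}, \eqref{infl} and H\"older's inequality,
\[
|\E\,\xi_a\varphi(D)|\le C_pK^3\psi^3\sigma^{p-1}+C_pK^3\psi^2(|x_a|+\psi)\,\sigma^{p-2}.
\]
Multiply \eqref{decomp} by $\varphi(D)$ and take expectations. Using $\sum_a|x_a|^2=1$, $\sum_a|x_a|\le\sqrt n$ and \eqref{param}, we get
\begin{align*}
\sigma^p&\le C_p\big(\theta+K^3\sqrt n\,\psi^3\big)\sigma^{p-1}+C_pK^3\big(\psi^2+\sqrt n\,\psi^3\big)\sigma^{p-2}\\
&\le2C_p\big(\theta\sigma^{p-1}+\theta^2\sigma^{p-2}\big).
\end{align*}
Hence $\sigma\le C_p'\theta$, as required.
\end{proof}

\begin{proof}[Proof of Lemma \ref{green}]
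For $0\le\alpha\le3/5$, consider the following statement about all matrices, of all sizes $n$, that satisfy Condition \ref{con} with the given constants $\mu_q$.

\medskip
$(\mathbf P_\alpha)$: \emph{For each fixed $L$, we have $G_{\bu\bu}\lesssim1$ uniformly in the unit vector $\bu$, in $|E|\le L$ and in $\eta\ge n^{-\alpha}$.}
\medskip

The required bound is trivial for $\eta\ge1$. In particular $(\mathbf P_0)$ holds, and from now on we may assume that $\eta\le1$ and $n\ge2$.

We claim that $(\mathbf P_\alpha)$ implies \eqref{apriori} whenever $K\ge1$ and $K\eta\ge n^{-\alpha}$. By \eqref{mono}, it suffices to show that $\bu^*G\bu\lesssim1$ and $\bw^*B\bw\lesssim1$ at the point $z'=E+2\ii K\eta$. For $G$ this is $(\mathbf P_\alpha)$. For $B$, let $c=\sqrt{n/(n-1)}$. Then $B(z')=c\,\widehat G(cz')$, where $\widehat G$ is the Green function of the Wigner matrix $(n-1)^{-1/2}(v_{ij})_{i,j\ne a}$. Since $|cE|\le2L$ and $\Im(cz')\ge2n^{-\alpha}\ge(n-1)^{-\alpha}$, the statement $(\mathbf P_\alpha)$ applies to $\widehat G$ as well. This proves the claim.

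Suppose that $(\mathbf P_\alpha)$ holds and that $\alpha'=\alpha+1/60\le3/5$. Take $K=n^{1/60}$ and $\eta\ge n^{-\alpha'}$. Then $K\eta\ge n^{-\alpha}$ and $K^3\varepsilon\le n^{1/20-1/2+9/20}=1$. Lemma \ref{step} gives $G_{\bx\bx}=m_n+D\lesssim1$ for every unit vector $\bx$, which is $(\mathbf P_{\alpha'})$. After $36$ steps we reach $(\mathbf P_{3/5})$.

By the claim, \eqref{apriori} now holds on $\mathbf S$ with $K=1$. A final application of Lemma \ref{step} gives $m_n\lesssim1$ and $D\lesssim\varepsilon\le1$. Therefore $G_{\bx\bx}\lesssim1$ and $N\lesssim\sqrt n\,\varepsilon=\eta^{-3/4}$. This proves Lemma \ref{green}, and with it Theorem \ref{main}.
\end{proof}

\end{document}
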